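\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Ric}{\operatorname{Ric}}

\title[An elementary proof of LCK rigidity]
{An Elementary Proof of K\"ahler Rigidity for LCK Metrics with Constant
Chern Holomorphic Sectional Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Huang and Wan proved that a compact locally conformal K\"ahler manifold with
constant Chern holomorphic sectional curvature \(c\) is K\"ahler. Their proof
relies on the classification of compact Bochner--K\"ahler manifolds and on
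uniformization theorems of Kamishima and Fried. We give a short,
self-contained proof that uses none of these results. For \(c\neq0\), the
Bianchi and Ricci identities of a local K\"ahler metric force the conformal
factor to be constant, and compactness is not needed. For \(c=0\), the
minimum principle and one application of Stokes' theorem suffice.
\end{abstract}

\maketitle

\section{Introduction}

A K\"ahler metric of constant holomorphic sectional curvature is locally
isometric to a complex projective, Euclidean, or hyperbolic space
\cite[Chapter~IX]{KN}. The first step in proving this is to recover the
curvature tensor by polarization. That step fails for the Chern connection
of a general Hermitian metric, whose curvature has fewer symmetries.

A long-standing conjecture predicted that a compact Hermitian manifold with
constant Chern holomorphic sectional curvature \(c\) is K\"ahler if
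\(c\neq0\) and Chern flat if \(c=0\). For surfaces this was established by
Balas--Gauduchon \cite{BG} and Apostolov--Davidov--Mu\v{s}karov \cite{ADM}.
Qin and Tian \cite{QT} recently proved the case \(c\neq0\) for threefolds,
even locally, and found counterexamples with \(c=0\) in all dimensions
\(n\geq7\). A preprint of Wang and Zheng \cite{WZ} proves the case
\(c\neq0\) in every dimension.

This paper concerns locally conformal K\"ahler (LCK) metrics, for which the
K\"ahler conclusion holds for all \(c\). The following theorem is due to
Chen, Chen, and Nie \cite[Theorem~1.1]{CCN} for \(c\leq0\), and to Huang and
Wan \cite[Theorem~1.1]{HW} in general.

\begin{theorem}\label{thm:main}
Suppose that a compact connected LCK manifold \((M^n,h)\), \(n\geq2\), has
constant Chern holomorphic sectional curvature \(c\in\R\). Then \(h\) is
K\"ahler, and its curvature tensor is
\begin{equation}\label{eq:space-form}
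R^h_{i\bar jk\bar\ell}
=\frac c2\bigl(h_{i\bar j}h_{k\bar\ell}+h_{i\bar\ell}h_{k\bar j}\bigr).
\end{equation}
Thus \((M,h)\) is a complex space form, and it is flat when \(c=0\).
\end{theorem}

Huang and Wan observe that the K\"ahler metric on the universal cover has
vanishing Bochner tensor. If the Lee form is exact, they invoke the
classification of compact Bochner--K\"ahler manifolds \cite{Kam94,Bryant}.
If it is not, they invoke Kamishima's uniformization of Bochner-flat LCK
manifolds \cite{Kam06}, together with theorems of Vaisman \cite{Vaisman},
Fried \cite{Fried}, and Hartogs. The Bochner--K\"ahler method has since been
applied to other connections and curvature conditions \cite{CZ,CL,TW}.

A second route combines \cite{CCN} with \cite{WZ}. The argument of
\cite{WZ} establishes real analyticity of the metric and works on
holomorphic slices of the complexified manifold. According to the outline
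in its introduction, its Lemma~B.2 excludes, for \(c\neq0\), nonzero torsion
of the form \(T(x,y)=\xi(x)y-\xi(y)x\), and compactness is used directly
only in a different appendix. LCK torsion has this form. We therefore claim
no priority for the fact that the case \(c\neq0\) is local.

Our contribution is a direct proof of the whole of Theorem~\ref{thm:main}
from the textbook identities of K\"ahler geometry. It needs no
classification theorem, covering space, or complexification, and it does
not distinguish between exact and nonexact Lee forms.

The idea is as follows. Write \(h=e^fg\) locally, with \(g\) K\"ahler, and
put \(\alpha=ce^f\). The hypothesis expresses the curvature of \(g\) in
terms of \(\alpha\) and \(f_{i\bar j}\). The contracted Bianchi identity
then shows that \(\Delta f+2(n+1)\alpha\) is constant, and it computes
\(\nabla_mf_{i\bar j}\). If \(c\neq0\), one more differentiation gives
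\(\nabla_mf_i=-f_mf_i\), from which the Ricci identity computes
\(\nabla_mf_{i\bar j}\) a second time. The two answers agree only if
\(\Delta f=n\alpha\) wherever \(df\neq0\). This makes \(\alpha\), and hence
\(f\), constant. If \(c=0\), the constancy of \(\Delta f\) is already enough
on a compact manifold.

Several ingredients are known, and we reprove them here. The curvature
identity \eqref{eq:curvature} is \cite[Proposition~3.2]{HW}, and the trick
in Lemma~\ref{lem:symmetry} is also used there. The constancy of
\(\Delta f+2(n+1)\alpha\) appears in \cite[Section~3]{CCN}. Equations
\eqref{eq:third} and \eqref{eq:Killing} are instances of two standard facts
about Bochner--K\"ahler metrics: the normalized Ricci form is a hamiltonian
two-form, and the scalar curvature has holomorphic gradient
\cite{Bryant,ACG}. Section~5 shortens the argument of \cite{CCN} for
\(c=0\), and its integral formula is the LCK case of an identity of
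Gauduchon \cite{Gauduchon}. What replaces the classification theorems is
the comparison of third derivatives in Section~4.

Section~2 fixes notation. Section~3 derives the curvature identity and
applies the Bianchi identity to it. The branches \(c\neq0\) and \(c=0\)
occupy Sections~4 and~5, and Section~6 assembles the proof.

\section{Preliminaries}

All metrics are smooth, and the complex dimension is \(n\geq2\). Repeated
upper and lower indices are summed. For a function \(u\) we write
\(u_i=\partial_iu\) and \(u_{i\bar j}=\partial_i\partial_{\bar j}u\).

\subsection{Chern holomorphic sectional curvature}

A Hermitian metric \(h\) has fundamental form
\(\omega_h=\sqrt{-1}\,h_{i\bar j}\,dz^i\wedge d\bar z^j\). Its Chern
connection and curvature are given by
\[
\Gamma^p_{ik}=h^{p\bar\ell}\partial_ih_{k\bar\ell},
\qquad
R^h_{i\bar jk\bar\ell}=-h_{p\bar\ell}\,\partial_{\bar j}\Gamma^p_{ik}.
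\]
The condition \(H^C_h\equiv c\) means that
\(R^h(X,\bar X,X,\bar X)=c\,|X|_h^4\) for all \(X\in T^{1,0}M\).

\subsection{LCK metrics and their local K\"ahler metrics}

The metric \(h\) is LCK if \(d\omega_h=\theta\wedge\omega_h\) for a closed
real one-form \(\theta\), the Lee form. On a coordinate ball \(U\) choose a
real function \(f\) with \(df=\theta\). Then
\begin{equation}\label{eq:local}
g=e^{-f}h
\end{equation}
is a K\"ahler metric on \(U\). The symbols \(\nabla\), \(R\),
\(\Ric_{i\bar j}=g^{k\bar\ell}R_{i\bar jk\bar\ell}\), and
\(\Delta u=g^{i\bar j}u_{i\bar j}\) always refer to \(g\).

We use the following standard facts about K\"ahler metrics. The tensor
\(R_{i\bar jk\bar\ell}\) is symmetric in \(i,k\) and in \(j,\ell\), and a
tensor with these symmetries is determined by its values on quadruples
\((X,\bar X,X,\bar X)\). The second Bianchi identity
\(\nabla_mR_{i\bar jk\bar\ell}=\nabla_kR_{i\bar jm\bar\ell}\) contracts to
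\begin{equation}\label{eq:Bianchi}
\nabla_m\Ric_{i\bar j}=g^{k\bar\ell}\nabla_kR_{i\bar jm\bar\ell}.
\end{equation}
Covariant derivatives of type \((1,0)\) commute on all tensors. In
particular, \(\nabla_mu_i\) and
\(\nabla_mu_{i\bar j}=\nabla_m\nabla_iu_{\bar j}\) are symmetric in \(m,i\).
Finally, applying \(\partial_{\bar j}\) to
\(\nabla_mu_i=\partial_mu_i-\Gamma(g)^p_{mi}u_p\) gives the Ricci identity
\begin{equation}\label{eq:Ricci-identity}
\nabla_mu_{i\bar j}
=\nabla_{\bar j}\nabla_mu_i-R_{m\bar ji\bar\ell}\,g^{p\bar\ell}u_p.
\end{equation}

The assumption \(n\geq2\) enters the local computations through one remark.

\begin{lemma}\label{lem:symmetry}
If \(\xi_ig_{m\bar j}\) is symmetric in \(i,m\), then \(\xi=0\).
\end{lemma}

\begin{proof}
Contracting \(\xi_ig_{m\bar j}=\xi_mg_{i\bar j}\) with \(g^{m\bar j}\) gives
\(n\xi_i=\xi_i\).
\end{proof}

\section{The curvature identity and its first derivative}

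In this section \(h\) is LCK with \(H_h^C\equiv c\). We work on a ball \(U\)
as in \eqref{eq:local} and set
\[
\alpha=ce^f,
\qquad
\sigma=\Delta f+2(n+1)\alpha.
\]

\subsection{The conformal curvature identity}

\begin{proposition}\label{prop:curvature}
The curvature of \(g\) is given by
\begin{equation}\label{eq:curvature}
\begin{split}
4R_{i\bar jk\bar\ell}
={}&f_{i\bar j}g_{k\bar\ell}+f_{k\bar j}g_{i\bar\ell}
+f_{i\bar\ell}g_{k\bar j}+f_{k\bar\ell}g_{i\bar j}\\
&+2\alpha\bigl(g_{i\bar j}g_{k\bar\ell}+g_{i\bar\ell}g_{k\bar j}\bigr).
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
Since \(\Gamma(h)^p_{ik}=\Gamma(g)^p_{ik}+f_i\delta^p_k\), we have
\(R^h_{i\bar jk\bar\ell}=e^f(R_{i\bar jk\bar\ell}-f_{i\bar j}g_{k\bar\ell})\).
The hypothesis therefore reads
\[
R(X,\bar X,X,\bar X)=f_{i\bar j}X^i\bar X^j\,|X|_g^2+\alpha|X|_g^4.
\]
So the two sides of \eqref{eq:curvature} agree on every
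\((X,\bar X,X,\bar X)\). Both are symmetric in \(i,k\) and in \(j,\ell\),
hence they are equal.
\end{proof}

\subsection{The contracted Bianchi identity}

\begin{proposition}\label{prop:Bianchi}
The function \(\sigma\) is constant on \(U\), and
\begin{equation}\label{eq:third}
\nabla_mf_{i\bar j}=-2\bigl(\alpha_mg_{i\bar j}+\alpha_ig_{m\bar j}\bigr).
\end{equation}
\end{proposition}

\begin{proof}
We compute both sides of \eqref{eq:Bianchi} from \eqref{eq:curvature}.
Taking a trace gives \(4\Ric_{i\bar j}=(n+2)f_{i\bar j}+\sigma g_{i\bar j}\),
so
\[
4\nabla_m\Ric_{i\bar j}=(n+2)\nabla_mf_{i\bar j}+\sigma_mg_{i\bar j}.
\]
The symmetry of \(\nabla_kf_{i\bar\ell}\) in \(k,i\) implies
\(g^{k\bar\ell}\nabla_kf_{i\bar\ell}=(\Delta f)_i\), and therefore
\[
4g^{k\bar\ell}\nabla_kR_{i\bar jm\bar\ell}
=2\nabla_mf_{i\bar j}
+(\Delta f+2\alpha)_m\,g_{i\bar j}
+(\Delta f+2\alpha)_i\,g_{m\bar j}.
\]
Equating these expressions and using \(\Delta f+2\alpha=\sigma-2n\alpha\),
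we obtain
\[
n\bigl(\nabla_mf_{i\bar j}+2\alpha_mg_{i\bar j}+2\alpha_ig_{m\bar j}\bigr)
=\sigma_ig_{m\bar j}.
\]
The left side is symmetric in \(i,m\), so \(\sigma_i=0\) by
Lemma~\ref{lem:symmetry}. As \(\sigma\) is real, it is constant. The left
side then vanishes, which is \eqref{eq:third}.
\end{proof}

\section{The nonzero curvature branch}

\begin{proposition}\label{prop:nonzero}
Let \((M^n,h)\), \(n\geq2\), be an LCK manifold, not necessarily compact or
complete. If \(H_h^C\equiv c\neq0\), then \(\theta=0\).
\end{proposition}

\begin{proof}
We keep the notation of Section~3. Now \(\alpha\) vanishes nowhere, and
\(\alpha_i=\alpha f_i\). Differentiating \eqref{eq:third} gives
\[
\nabla_p\nabla_mf_{i\bar j}
=-2(\nabla_p\alpha_m)g_{i\bar j}-2(\nabla_p\alpha_i)g_{m\bar j}.
\]
The left side and the first term on the right are symmetric in \(p,m\), so
the last term is too. Lemma~\ref{lem:symmetry}, applied for each fixed
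\(i\), yields
\begin{equation}\label{eq:Killing}
0=\nabla_p\alpha_i=\alpha\,(\nabla_pf_i+f_pf_i).
\end{equation}
Hence \(\nabla_mf_i=-f_mf_i\). We insert this and \eqref{eq:third} into the
Ricci identity \eqref{eq:Ricci-identity} for \(u=f\), and find
\begin{equation}\label{eq:key}
2\alpha\bigl(f_mg_{i\bar j}+f_ig_{m\bar j}\bigr)
=f_mf_{i\bar j}+f_if_{m\bar j}+R_{m\bar ji\bar\ell}\,g^{p\bar\ell}f_p.
\end{equation}

Suppose that the open set \(W=\{df\neq0\}\subset U\) is nonempty. At a point
of \(W\), choose a \(g\)-unitary frame in which \(f_1\neq0\) and
\(f_2=\dots=f_n=0\). Put \(m=1\) and \(j=i\) in \eqref{eq:key}, without
summing, and divide by \(f_1\). This gives
\[
(1+\delta_{1i})(2\alpha-f_{i\bar i})=R_{1\bar ii\bar1}.
\]
On the other hand, \eqref{eq:curvature} gives
\[
4R_{1\bar ii\bar1}=(1+\delta_{1i})(f_{1\bar1}+f_{i\bar i}+2\alpha).
\]
Consequently,
\[
f_{1\bar1}+5f_{i\bar i}=6\alpha,
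\qquad 1\leq i\leq n.
\]
The case \(i=1\) shows that \(f_{1\bar1}=\alpha\), and then
\(f_{i\bar i}=\alpha\) for all \(i\). Thus \(\Delta f=n\alpha\), that is,
\(\sigma=(3n+2)\alpha\), throughout \(W\). Since \(\sigma\) is constant, it
follows that \(\alpha\,df=d\alpha=0\) on \(W\), a contradiction. So
\(\theta=df=0\) on every ball \(U\).
\end{proof}

\section{The zero curvature branch}

Here compactness cannot be dropped: the metric
\(e^{\operatorname{Re}z^1}\sum_i|dz^i|^2\) on \(\C^n\) is LCK and Chern flat
but not K\"ahler. Complete examples with \(H^C_h\equiv0\) are given in
\cite{CCN}.

\begin{proposition}\label{prop:zero}
Let \((M^n,h)\), \(n\geq2\), be a compact LCK manifold. If
\(H_h^C\equiv0\), then \(\theta=0\).
\end{proposition}

\begin{proof}
The local functions \(f\) differ by locally constant functions on overlaps.
Hence the forms \(\partial f\), \(\bar\partial f\) and the real function
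\(\tau=h^{i\bar j}f_{i\bar j}\) are defined on all of \(M\). On each ball
\(U\), Proposition~\ref{prop:Bianchi} gives
\[
\tau=e^{-f}\Delta f=\sigma e^{-f},
\qquad \sigma\ \text{constant}.
\]
Suppose that the minimum of \(\tau\) is negative, and let it be attained at
\(x\). On a ball around \(x\) we have \(\sigma<0\), so \(f\) also has a
minimum at \(x\). Then \((f_{i\bar j}(x))\) is positive semidefinite and
\(\tau(x)\geq0\), which is absurd. Therefore \(\tau\geq0\) on \(M\).

From \(\partial\omega_h=\partial f\wedge\omega_h\) we get
\begin{align*}
d\bigl(\sqrt{-1}\,\bar\partial f\wedge\omega_h^{n-1}\bigr)
&=\sqrt{-1}\bigl(\partial\bar\partial f
+(n-1)\,\partial f\wedge\bar\partial f\bigr)\wedge\omega_h^{n-1}\\
&=\frac1n\bigl(\tau+(n-1)|\partial f|_h^2\bigr)\,\omega_h^n,
\end{align*}
where \(|\partial f|_h^2=h^{i\bar j}f_if_{\bar j}\). By Stokes' theorem the
last expression has integral zero over \(M\). Both of its terms are
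nonnegative, so \(\partial f=0\) and \(\theta=0\).
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:nonzero} and~\ref{prop:zero} show that \(\theta=0\)
for every value of \(c\). Hence \(d\omega_h=0\), and \(h\) is K\"ahler. We
may now take \(f=0\) and \(g=h\) in \eqref{eq:curvature}, which becomes
\eqref{eq:space-form}. A compact K\"ahler manifold with this curvature
tensor is a complex space form of holomorphic sectional curvature \(c\),
and the tensor vanishes when \(c=0\).
\end{proof}

\end{document}
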